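\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Magnetic Impurity in a Luttinger Liquid:\\
Uniqueness of the Stable Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stable conformal fixed points of an impurity that conserves
charge and spin in a spin-isotropic Luttinger liquid, with no assumption on
how it scatters the collective modes. A positive sum rule for the $2k_F$
correlation functions shows that for any repulsive interaction there is only
one: the wire is cut into two open ends. For attraction the only one is
perfect transmission. The two critical behaviors previously allowed for the
Kondo problem therefore belong to the same fixed point, and no fixed point
with fractional conductance is stable.
\end{abstract}

\maketitle

A single defect can govern the low-temperature behavior of an interacting
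one-dimensional conductor. For a static barrier the problem is under control
at both extremes: when the electrons repel, a weak barrier grows under
renormalization and a weak link fades away \cite{KF}. Joining the two limits
gives the familiar picture of a wire that is cut in two at $T=0$.

The same picture has been proposed for a magnetic impurity. Following Lee and
Toner \cite{LT}, Furusaki and Nagaosa \cite{FN} extrapolated weak-coupling
scaling equations to a fixed point with a screened spin and two disconnected
half-wires. They predicted a specific heat and a conductance varying as
$T^{1/K-1}$, where $K\equiv K_\rho$ is the Luttinger parameter of the charge
sector. Fr\"ojdh and Johannesson \cite{FJ} tested this with boundary conformal
field theory (BCFT) \cite{AL}. They assembled the fixed point from the
conformal towers of the clean wire, by a rule taken to be independent of the
interaction, and required Fermi-liquid behavior at $K=1$. Two possibilities
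survived: a local Fermi liquid, and the anomalous response of Ref.~\cite{FN}.
Monte Carlo data favor the second for $\frac12<K<1$ \cite{EK}. For
$K<\frac12$, a mirror-symmetric impurity with strong potential scattering can
show a two-channel Kondo effect instead \cite{FG}. The subject is reviewed in
Ref.~\cite{Furusaki}.

None of this work excludes a further stable fixed point at intermediate
coupling. Barriers in spinful wires do have critical points with fractional
conductance \cite{KF,Intermediate}, and junctions of three wires have stable
ones \cite{OCA}. To exclude them one must control all conformal boundary
conditions of a theory which, once the conserved currents are factored out,
has central charge $\frac32$ and is irrational for generic $K$. No
classification of these is known \cite{MR}. The conformal bootstrap has given
numerical bounds at this central charge \cite{MR}, numerical evidence that
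the stable boundary is unique in several rational theories \cite{CMW}, and
analytic bounds on boundary dimensions in terms of defect entropies
\cite{FHKT}. To our knowledge it has not given a uniqueness result for an
interacting wire.

In this Letter we obtain such a result for every $K\neq1$. The tool is a sum
rule whose terms are nonnegative at any stable fixed point and vanish on the
spectrum of an open end. Constructing sum rules of this kind from contour
integrals is an idea of Maz\'a\v{c} \cite{Mazac}, adapted to boundaries in
Ref.~\cite{MRZ}. The new ingredient here is a pair of combinations of the
charge- and spin-density-wave correlators. They are analytic in a strip, and
they encode the singlet spectrum on one side of it and the triplet spectrum on
the other.

We fold the wire at the impurity into two leads $\ell=1,2$ on $x>0$. Each has
incoming charge and spin currents $I_\ell,\mathbf J_\ell$ and outgoing ones
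$\bar I_\ell,\bar{\mathbf J}_\ell$, obeying $U(1)$ and $SU(2)_1$ Kac-Moody
algebras. We omit the marginally irrelevant bulk interaction, and rescale $x$
separately in the charge and spin sectors to make both velocities unity. Then
\begin{equation}
H_0=\frac1{2\pi}\sum_\ell\int_0^\infty\! dx\,
:\tfrac12\bigl(I_\ell^2+\bar I_\ell^2\bigr)
+\tfrac13\bigl(\mathbf J_\ell^2+\bar{\mathbf J}_\ell^2\bigr): ,
\end{equation}
and $K$ enters through the dimensions of the vertex operators. The impurity
may be a Kondo spin of any size, with or without potential scattering, or any
other local structure that conserves charge and spin. With
$I_\pm=(I_1\pm I_2)/\sqrt2$ and $\mathbf J=\mathbf J_1+\mathbf J_2$,
conservation at a fixed point means
\begin{equation}
I_+=\bar I_+,\qquad \mathbf J=\bar{\mathbf J}\qquad (x=0).
\label{glue}
\end{equation}
Nothing is assumed about $I_-$ or about the relative spin current
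$\mathbf M=\mathbf J_1-\mathbf J_2$.

By a {\em fixed point} we mean a unitary conformal boundary condition obeying
(\ref{glue}), with a discrete spectrum and a unique ground state
\cite{degenerate}. We use its standard properties: positivity of the Hilbert
space, convergence of the bulk operator product expansion (OPE), and
commutativity at spacelike separation. We call it {\em stable} if no neutral,
bosonic, spin-singlet boundary operator has dimension $0<\Delta<1$. Our
result is the following.

{\em For $K<1$ the only stable fixed point consists of two decoupled open
ends. For $K>1$ it is the perfectly transmitting wire. In each case it is
unique up to two phase shifts.}

It is useful to have a measure of reflection. Conformal invariance fixes
$\langle I_1\bar I_1\rangle$ and $\langle J_1^a\bar J_1^a\rangle$ up to real
constants $r_c$ and $r_s$, which we normalize to unity at an open end. The
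boundary operator $I_1-\bar I_1$ has a two-point function proportional to
$1-r_c$, so it vanishes exactly when $r_c=1$. The same holds for spin. By
(\ref{glue}), $r_c=1$ and $r_c=0$ correspond to $I_-=\bar I_-$ and
$I_-=-\bar I_-$. For $0<r_c<1$ the boundary values of $I_-$ and $\bar I_-$ are
two independent operators of dimension one. The conductance is $1-r_c$ times
that of the clean wire.

Our probes are the $2k_F$ charge and spin densities in lead 1. Up to constant
factors they are
\begin{equation}
N^\mu=c^\dagger_{1,\rm in}\,\sigma^\mu c_{1,\rm out}
=e^{i\Phi_1}n^\mu ,\qquad \mu=0,1,2,3,
\end{equation}
with $\sigma^0=1$. Here $e^{i\Phi_1}$ has dimension $K/2$, and the $n^\mu$ are
the four Hermitian components of the $SU(2)_1$ primary field of dimension
$\frac12$. We put the theory on a strip $0\le x\le\pi$ with the same boundary
condition on both edges, so that the excitation energies are the boundary
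dimensions. For operators on the midline, at Euclidean time separation
$\tau>0$, define
\begin{equation}
G_S=\langle N^{\mu\dagger}(\tau)N^\mu(0)\rangle,\qquad
\tilde G_S={\rm Re}\,\langle N^\mu(\tau)N^\mu(0)\rangle .
\end{equation}
There is no sum on $\mu$, and $S=0$ for $\mu=0$ while $S=1$ otherwise. We
write $t=\tanh(\tau/2)$.

The bulk OPE gives the analytic structure of these functions. Map the strip
to the unit disk with the operators at $\pm\rho$, where $\rho=\tanh(\tau/4)$.
The OPE is then a series in $\rho$ that converges for $0<\rho<1$
\cite{OPE}. It therefore converges for complex $|\rho|<1$, which is the domain
$|{\rm Im}\,\tau|<\pi$. The product $N^{\mu\dagger}N^\mu$ contains only the
identity and its current descendants. The product $N^\mu N^\mu$ contains only
$e^{2i\Phi_1}$, of dimension $2K$, and its descendants. A descendant
contributes at the center of the disk only if its left and right levels agree.
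Thus $\rho^{1+K}G_S$ and $\rho^{1-K}\tilde G_S$ are even and analytic in
$|\rho|<1$; the Jacobian $(1-\rho^2)^{1+K}$ does not affect this.

Since $t=2\rho/(1+\rho^2)$, it follows that $t^KG_S$ and $t^{-K}\tilde G_S$
continue to {\em odd} functions of $\tau$ in $|{\rm Im}\,\tau|<\pi$. Their
only singularity is a simple pole at $\tau=0$, with a residue independent of
$S$. Normalizing $N^\mu$ and keeping the terms $I_1\bar I_1$ and
$\mathbf J_1\cdot\bar{\mathbf J}_1$ of the OPE, we have
\begin{equation}
t^KG_S=\frac{1+\left[\frac K2(r_c-1)+\beta_Sr_s\right]\sinh^2(\tau/2)
+O(\tau^4)}{2\sinh(\tau/2)},
\label{short}
\end{equation}
with $\beta_0=\frac32$ and $\beta_1=-\frac12$. The coefficients can be read
off from an open end, where $t^KG_0=\coth\tau$ and $t^KG_1=1/\sinh\tau$. The
poles cancel in the combinations
\begin{equation}
F(\tau)=t^K\bigl(G_0-e^{-\tau}G_1\bigr),\qquad
\tilde F(\tau)=t^{-K}\bigl(\tilde G_0-e^{-\tau}\tilde G_1\bigr),
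\label{F}
\end{equation}
which are therefore analytic throughout $|{\rm Im}\,\tau|<\pi$. We have
$F(0)=1$, and by oddness
\begin{equation}
F(-\tau)=t^K\bigl(e^{\tau}G_1-G_0\bigr),\qquad
\tilde F(-\tau)=t^{-K}\bigl(e^{\tau}\tilde G_1-\tilde G_0\bigr).
\label{Fminus}
\end{equation}

To see what these combinations mean, we turn to the boundary spectrum. Because
of (\ref{glue}), the Hilbert space is a sum of products of three factors: a
Fock module of $I_+$, an $SU(2)_2$ tower of spin $j$, and a multiplicity space
on which both currents act trivially. We refer to the states of the neutral
multiplicity spaces with $j=0$ and $j=1$ as {\em singlets} and {\em triplets},
and label them by the dimension $\Delta$ of the corresponding primary. The
energy $h$ of the third factor is $\Delta$ for a singlet and $\Delta-\frac12$
for a triplet. All states that we use are produced from the ground state by
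bosonic operators.

The Ward identities factorize the states created by our probes:
\begin{equation}
N^\mu|0\rangle=\sum_{j=0,1}v\otimes b_j^\mu\otimes a_j,\qquad
N^{\mu\dagger}|0\rangle=\sum_{j=0,1}v'\otimes b_j^\mu\otimes a_j' .
\end{equation}
Only $a_j$ and $a'_j$ depend on the fixed point, and they do not depend on
$\mu$. The vectors $v,v'$ are created by $e^{\pm i\Phi_+}$, where
$\Phi_\pm=(\Phi_1\pm\Phi_2)/2$. This operator has dimension $K/4$, and
$\Phi_+$ is pinned at the boundary. Hence the Fock factor is $t^{-K/2}$ in
$G_S$ and $t^{K/2}$ in $\tilde G_S$.

The spin factors $f_S=\langle b_j^\mu|e^{-\tau L_0}|b_j^\mu\rangle$ are
level-2 blocks of four spin-$\frac12$ fields, the two operators and their
images, at the points $\pm1$ and $\pm e^\tau$. Including the Jacobian to the
strip, the Knizhnik-Zamolodchikov equation \cite{KZ} reads
\begin{equation}
f_0'=-\frac{3f_1}{4\sinh\tau},\qquad
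f_1'=-\frac{f_0}{4\sinh\tau}-\frac{\coth\tau}{2}\,f_1 .
\end{equation}
With $D=(1-e^{-2\tau})^{-1/4}$, its solutions for the two towers are
\begin{equation}
(f_0,f_1)=D^3\,(1,e^{-\tau})\quad(j=0),\qquad
(f_0,f_1)=D^3\,(e^{-3\tau/2},e^{-\tau/2})\quad(j=1).
\end{equation}
The $j=1$ tower thus drops out of (\ref{F}), and the $j=0$ tower drops out of
(\ref{Fminus}). Setting $\kappa=K/2$, we obtain
\begin{equation}
F(\tau)=\frac{t^\kappa}{D}\langle a_0|e^{-\tau h}|a_0\rangle,\qquad
F(-\tau)=\frac{t^\kappa e^{\tau/2}}{D}\langle a_1|e^{-\tau h}|a_1\rangle .
\label{Fspec}
\end{equation}
The same formulas hold for $\tilde F$, with $t^{-\kappa}$ in place of
$t^\kappa$ and ${\rm Re}\,\langle a'_j|e^{-\tau h}|a_j\rangle$ in place of the
diagonal matrix element.

A half-turn of the disk exchanges the two operators, so the diagonal matrix
elements for $a_j$ and $a'_j$ are equal. Extend $t$ to ${\rm Re}\,\tau<0$ by
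$t(\tau)=t(-\tau)$, so that ${\rm Re}\,t>0$ on both sides of the imaginary
axis, and define
\begin{equation}
P_\pm=t^{-\kappa}F\pm t^{\kappa}\tilde F .
\end{equation}
These functions measure the norms of $a_j\pm a'_j$. For ${\rm Re}\,\tau>0$,
\begin{equation}
P_\pm(\tau)=\frac1{D(\tau)}\sum_{\rm singlets}p^\pm_\Delta e^{-\Delta\tau},
\qquad
P_\pm(-\tau)=\frac1{D(\tau)}\sum_{\rm triplets}q^\pm_\Delta
e^{-(\Delta-1)\tau},
\label{P}
\end{equation}
with $p^\pm_\Delta,q^\pm_\Delta\ge0$. The series continue $F$ and $\tilde F$
to all $\tau$ off the imaginary axis. We choose the common phase of the
$N^\mu$ so that $\langle N^0\rangle$ is real. The ground state is then absent
from $a_0-a_0'$, that is, $p^-_0=0$.

As a first application, consider the fixed points with $r_c=0$ or $1$. The
boundary then conserves the energy of the charge sector and of the $SU(2)_2$
sector, and hence also that of the remaining Ising sector \cite{FJ}. The OPE
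of two fields $M^a\bar M^b$ contains only descendants of the identity under
these conserved algebras. Their two-point function is therefore the same as
for open ends. By clustering, $\langle M^a\bar M^a\rangle$ equals its open-end
value up to a sign, so $\mathbf M=\pm\bar{\mathbf M}$ and $r_s=1$ or $0$. This
leaves the four known types in which charge and spin are separately reflected
or transmitted \cite{KF,WA}. The Ward identities give
\begin{equation}
F(\tau)=e^{-(1-r_s)\tau/2}\,[\cosh(\tau/2)]^{-K(1-r_c)} .
\label{four}
\end{equation}
By (\ref{Fspec}), the types $(r_c,r_s)=(0,0)$, $(0,1)$ and $(1,0)$ have
singlets of dimension $\frac12(1+K)$, $\frac12K$ and $\frac12$, respectively.
All three are unstable for $K<1$.

We now drop the restriction on $r_c$. Stability constrains only the first
series in (\ref{P}), so we need to show that it controls the second as well.
The precise statement is that {\em a triplet of dimension $\Delta<1$ is always
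accompanied by a singlet of dimension $0<\Delta'\le\Delta$.}

To prove this, note that $\mathbf M$ is a spin-1 primary of $SU(2)_2$. The
$j=0$ and $j=1$ towers together form the Fock space of three free Majorana
fermions $\xi^a$ \cite{ZF}. Accordingly $M^a=\xi^a\otimes\psi$, where $\psi$
exchanges singlets and triplets. Let $|\chi\rangle$ be a Cartesian component
$c\ne a$ of the triplet primary, and set
$m(\tau)=\langle\chi|M^ae^{-\tau(H-\Delta)}M^a|\chi\rangle$. The field $\xi^a$
contributes its free propagator $1/[2\sinh(\tau/2)]$, so
\begin{equation}
2\sinh(\tau/2)\,m(\tau)=\sum_nc_ne^{-\omega_n\tau},\qquad
\omega_n=\Delta_n-\Delta+\tfrac12 ,
\label{m}
\end{equation}
with $c_n\ge0$ and $n$ running over singlets. The ground state is absent from
this sum. Indeed, the vacuum two-point function of $M^a$ is
$1/[4\sinh^2(\tau/2)]$, so $M^a|0\rangle$ has no component of energy below one.

In real time $M^a$ depends only on $u={\rm time}+x$. Pairs of spacelike
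separated points in a strip of width $\pi$ realize every difference
$0<|u-u'|<2\pi$. For $|u-u'|<2\pi$ the commutator $[M^a(u),M^a(u')]$ is
therefore just the c-number fixed by the OPE $M^aM^a\sim1/\tau^2$. It follows
that $m(\tau)-1/\tau^2$ continues through the segment
$|{\rm Im}\,\tau|<2\pi$ of the imaginary axis as an even analytic function.
The left side of (\ref{m}) is then odd, with the single pole $1/\tau$ on this
segment, and so
\begin{equation}
\sum_nc_n\cos\omega_nu=\pi\delta(u),\qquad |u|<2\pi .
\end{equation}
For a smooth real $\varphi$ supported in $(-\pi,\pi)$, with Fourier transform
$\hat\varphi$, this gives
\begin{equation}
\sum_nc_n|\hat\varphi(\omega_n)|^2=\pi\!\int\!\varphi^2,\qquad
\sum_nc_n\,\omega_n^2\,|\hat\varphi(\omega_n)|^2=\pi\!\int\!\varphi'^2 .
\end{equation}
The infimum of $\int\varphi'^2/\int\varphi^2$ is $\frac14$, approached by
$\cos(u/2)$. The spectrum being discrete, some $n$ with $c_n>0$ has
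$|\omega_n|\le\frac12$. For this state $0<\Delta_n\le\Delta$, as claimed.

Suppose now that $K<1$ and that the fixed point is stable. Then every
dimension appearing in (\ref{P}) is at least one, apart from the ground-state
term $p_0^+$. Consider the function
\begin{equation}
Z(\tau)=(1+e^\tau)F+(1-e^\tau)\tilde F=w_+P_++w_-P_- ,
\end{equation}
which is analytic in $|{\rm Im}\,\tau|<\pi$. The weights are
\begin{equation}
w_\pm(\tau)=\tfrac12\left[(1+e^\tau)\,t^\kappa\pm(1-e^\tau)\,t^{-\kappa}\right].
\end{equation}
They have two useful properties. First, $t(\tau+i\pi)=1/t(\tau)$ gives
$w_\pm(\tau+i\pi)=\pm w_\pm(\tau)$. Second, for real $s\neq0$,
\begin{equation}
w_\pm(s)=\tfrac12(1+e^s)\left[t^\kappa\mp{\rm sgn}(s)\,t^{1-\kappa}\right]>0,
\label{positive}
\end{equation}
because $0<t<1$ and $\kappa<\frac12$.

We integrate $Z$ around the rectangle $|{\rm Re}\,\tau|\le L$,
$0\le{\rm Im}\,\tau\le\pi$, indented by a half-circle of radius $\epsilon$ at
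$i\pi$. Positivity of the coefficients in (\ref{P}) bounds $|DP_\pm|$ by its
value at ${\rm Re}\,\tau$, with $D$ extended as an even function. On the
half-circle $\tau=i\pi+\epsilon e^{i\theta}$ this gives
\begin{equation}
|P_\pm|\le C\,\epsilon^{1/4}\,|\epsilon\cos\theta|^{-1/4-\kappa},\qquad
|w_\pm|\le C\,\epsilon^{\kappa}.
\end{equation}
Thus $|Z|\le C^2|\cos\theta|^{-1/4-\kappa}$. This is integrable, so the
indentation contributes $O(\epsilon)$. The same bound shows that $Z$ is
bounded on the upper side near $i\pi$.

Stability enters on the vertical sides. As ${\rm Re}\,\tau\to+\infty$ we have
$w_+\to1-2\kappa$ and $e^{-\tau}w_-\to1$, while $P_+\to p_0^+$ and
$e^\tau P_-\to p_1^-$. As ${\rm Re}\,\tau\to-\infty$ we have $w_+\to1$ and
$w_-\to0$, while $P_\pm\to q_1^\pm$. All these limits are uniform in
${\rm Im}\,\tau$. On each vertical side $Z$ therefore tends to a real
constant, whose integral is purely imaginary.

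The real part of Cauchy's theorem now gives
$\int_{-L}^{L}[Z(s)-{\rm Re}\,Z(s+i\pi)]\,ds\to0$. Inserting (\ref{P}), we
arrive at the sum rule
\begin{eqnarray}
0=\int_0^\infty\!\frac{ds}{D(s)}\sum_\Delta e^{-\Delta s}
&\Bigl\{&w_+(s)\,p^+_\Delta\sin^2\frac{\pi\Delta}2
+w_-(s)\,p^-_\Delta\cos^2\frac{\pi\Delta}2\nonumber\\
&&+\,e^s\Bigl[w_+(-s)\,q^+_\Delta\cos^2\frac{\pi\Delta}2
+w_-(-s)\,q^-_\Delta\sin^2\frac{\pi\Delta}2\Bigr]\Bigr\}.
\label{sumrule}
\end{eqnarray}
By (\ref{positive}) every term is nonnegative, so every term vanishes. The
exponents in both series (\ref{P}) are therefore even integers for $P_+$ and
odd integers for $P_-$. This means $P_\pm(\tau+i\pi)=\pm P_\pm(\tau)$, or
\begin{equation}
F(\tau+i\pi)=\tilde F(\tau),\qquad \tilde F(\tau+i\pi)=F(\tau)
\end{equation}
off the imaginary axis. Since $F$ and $\tilde F$ are analytic in
$|{\rm Im}\,\tau|<\pi$, these relations extend $F$ to an entire function of
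period $2\pi i$. It is bounded as ${\rm Re}\,\tau\to\pm\infty$, and hence
constant:
\begin{equation}
F(\tau)\equiv1 .
\end{equation}
Equations (\ref{F}) and (\ref{Fminus}) then give $t^KG_0=\coth\tau$ and
$t^KG_1=1/\sinh\tau$. Comparing with (\ref{short}) for both values of $S$, we
find $r_c=r_s=1$.

Lead 1 thus conserves its own charge and spin currents, and by (\ref{glue}) so
does lead 2. The only primaries that can have one-point functions are then
$e^{i(m_1\Phi_1+m_2\Phi_2)}$, multiplied by the spin-$\frac12$ field of lead
$\ell$ when $m_\ell$ is odd. The product of two of them contains a single
such family. Factorization at the boundary \cite{CL} therefore makes their
one-point functions equal to those of two open ends, times
$e^{i(m_1\delta_1+m_2\delta_2)}$. Together with the uniqueness of the ground
state, this fixes the boundary state up to the phases $\delta_1,\delta_2$. Its
neutral operators have the open-boundary dimensions \cite{FG,WA}
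\begin{equation}
\Delta=\frac{p^2}{2K}+\frac{1-(-1)^p}{4}+n,\qquad n=0,1,2,\dots,
\label{spectrum}
\end{equation}
where $p\in\mathbb Z$ electrons are moved from one lead to the other. None of
these lies in $(0,1)$, so this fixed point is indeed stable. That completes
the proof for $K<1$.

For $K>1$ we use instead
$c^\dagger_{1,\rm in}\sigma^\mu c_{2,\rm out}\propto
e^{i\Phi_+}e^{i\Theta_-}\tilde n^\mu$. Here $e^{i\Theta_-}$ is the vertex
operator of the field dual to $\Phi_-$, with dimension $1/4K$, and
$\tilde n^\mu$ is the spin-$\frac12$ primary of $\mathbf J_1$ and
$\bar{\mathbf J}_2$. The Fock and spin factors are unchanged. Every step above
applies with $\kappa=1/2K<\frac12$, provided the powers $t^{\pm K}$ in
(\ref{F}) are replaced by $t^{\pm(K/2+\kappa)}$. The conclusion $F\equiv1$ now
says that $\Theta_-$ is pinned and that $\mathbf J_1=\bar{\mathbf J}_2$, which
is perfect transmission. The neutral spectrum is (\ref{spectrum}) with
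$K\to1/K$, and is again stable. At $K=1$ two of the four weights in
(\ref{sumrule}) vanish identically. This is as it should be, since free
electrons have fixed points of arbitrary transmission.

The Kondo Hamiltonian of Ref.~\cite{FJ} has a mirror symmetry exchanging the
leads, which could protect a fixed point whose relevant operators are all odd.
This does not happen on a branch connected to the noninteracting problem. Let a
family of mirror-symmetric fixed points be given for $K_0<K\le1$, with no
relevant even singlet. Assume that its even and odd spectra vary continuously
with $K$, and that it is a local Fermi liquid at $K=1$. These are the
requirements of Ref.~\cite{FJ}, with continuity replacing the assumption about
conformal towers. {\em Then the fixed point consists of two open ends for all
$K_0<K<1$.}

To see this, call $K^*$ regular if $K^*=1$ or the fixed point at $K^*$ has open
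ends. At a regular point there is no relevant singlet, and there are at most
two odd spin-singlet operators with $\Delta\le1$. (At $K=1$ they are two of the
four bilinears $c_\ell^\dagger c_{\ell'}$.) For nearby $K<1$ there are then
still at most two such odd operators, and no singlet has
$0<\Delta\le\frac12$. If $0<r_c<1$, the two odd operators must be $I_-$ and
$\bar I_-$, both of dimension exactly one. The fixed point would then be
stable, which we have shown forces $r_c=1$. Hence $r_c=0$ or $1$, and
(\ref{four}) applies. The types $(0,1)$ and $(1,0)$ are excluded by their
singlets with $\Delta\le\frac12$. In the type $(0,0)$ the relevant singlet
carries a conserved relative charge that the mirror reverses, so adding its
mirror image gives a relevant even operator. Only open ends remain, and the
set of regular points is open. It is also closed, because a limit of the
spectra (\ref{spectrum}) is stable. It is therefore the whole interval.

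The low-temperature behavior for $K<1$ follows from (\ref{spectrum}). The
marginal singlets $I_1$ and $I_2$ only shift $\delta_1$ and $\delta_2$. The
remaining corrections to scaling begin with operators of dimension two and
with the tunneling operator $p=\pm1$, of dimension $\frac12(1+1/K)$. Mirror
symmetry allows one Hermitian combination of the latter. If $\gamma$ is its
amplitude, second-order perturbation theory gives the known laws \cite{FN,FJ}
\begin{equation}
\delta C\simeq A_1|\gamma|^2\,T^{1/K-1}+A_2T,\qquad
G\propto|\gamma|^2\,T^{1/K-1},
\end{equation}
for the impurity specific heat and the conductance. The first term of
$\delta C$ becomes $T\ln(1/T)$ at $K=\frac12$ and is subleading below it. The
two alternatives of Ref.~\cite{FJ} are thus a single fixed point. For
$\frac12<K<1$, a Fermi-liquid specific heat requires $\gamma=0$, which takes
either tuning or a further symmetry.

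In summary, we have proved that an impurity conserving charge and spin in a
Luttinger liquid with $K\ne1$ has exactly one stable conformal fixed point, up
to phase shifts. For repulsive interactions it is the one proposed by Furusaki
and Nagaosa, and every other fixed point has a relevant operator that conserves
charge and spin. As in all applications of BCFT, we have assumed that the
low-energy limit is conformal. We have not classified fixed points that owe
their stability to a discrete symmetry and are not connected to the Fermi
liquid; the two-channel point of Ref.~\cite{FG} shows that they exist. Our
result implies that each of them is destabilized when that symmetry is broken.

\begin{thebibliography}{99}
\bibitem{degenerate} If the ground state is degenerate, as for an
underscreened spin, the boundary condition is a sum of elementary ones, each
multiplied by a decoupled multiplet. Each summand obeys (\ref{glue}), and its
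singlet operators are singlets of the whole. Our result then applies to each
summand. It does not decide whether a decoupled spin is left over.
\end{thebibliography}

\end{document}
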